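# A short proof of the Hartl–Viehmann theorem on basic affine Deligne–Lusztig varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartl and Viehmann identified the completions of basic affine Deligne–Lusztig varieties with Newton strata, and deduced that these varieties are equidimensional of the dimension conjectured by Rapoport. We give a short proof that assumes neither the dimension formula nor the purity theorem. The upper bound on the dimension comes from one computation in an Iwahori orbit, with no reduction to the superbasic case. The comparison theorem and purity both come from iterating Frobenius on a vector.

## 1. Introduction

Let $G$ be a split connected reductive group over $\mathbb F_q$, with Borel subgroup $B=TU$ and Weyl group $W$. Let $k\supset\mathbb F_q$ be algebraically closed. For a $k$-algebra $R$ put $LG(R)=G(R((z)))$ and $K(R)=G(R[[z]])$. The Frobenius $\sigma$ fixes $z$ and raises coefficients to the $q$-th power. Let $\mathrm{Gr}=LG/K$.

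Fix a dominant coweight $\mu$. Write $\mu'\preceq\mu$ if $\mu'$ is dominant and $\mu-\mu'$ is a sum of positive coroots. For $b\in LG(k)$ consider the reduced ind-subschemes of $\mathrm{Gr}$
$$X_\mu(b)=\{gK: g^{-1}b\sigma(g)\in Kz^\mu K\},\qquad X_{\preceq\mu}(b)=\bigcup_{\mu'\preceq\mu}X_{\mu'}(b).$$
The element $b$ is *basic* if its Newton point is central. Its defect is $\operatorname{def}(b)=\operatorname{rk}G-\operatorname{rk}_{\mathbb F_q((z))}J$, where $J$ is its $\sigma$-centralizer. Let $\rho$ be the half-sum of the positive roots.

**Theorem** ([HV1, Theorems 1.1 and 1.2, Corollaries 1.3 and 1.4]). *Let $b$ be basic with Newton point $\nu$, and suppose that $X=X_{\preceq\mu}(b)$ is nonempty. Let $gK\in X(k)$. Let $\overline D$ be the reduced quotient of the universal ring for deformations over $k$, bounded by $\mu$, of the local $G$-shtuka $(K_k,g^{-1}b\sigma(g)\sigma)$. Let $\mathcal N_\nu\subset\operatorname{Spec}\overline D$ be the reduced Newton stratum of $\nu$.*

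*(a) $X$ is a scheme locally of finite type, and its tautological local $G$-shtuka induces an isomorphism $\operatorname{Spec}\widehat{\mathcal O}_{X,g}\cong\mathcal N_\nu$.*

*(b) $X$ and $X_\mu(b)$ are equidimensional of dimension*
$$\delta=\langle\rho,\mu\rangle-\tfrac12\operatorname{def}(b),$$
*and $X_\mu(b)$ is dense in $X$.*

*(c) The Newton point at every generic point of $\operatorname{Spec}\overline D$ is $\mu$.*

In the notation of [HV1], $\overline D=(\mathcal D/\zeta\mathcal D)_{\rm red}$. We recall the deformation functor in §5.

### Previous proofs

Part (b) was conjectured for $X_\mu(b)$ by Rapoport [R]. The proof in [HV1] follows a strategy of de Jong and Oort [dJO] and has three substantial inputs.

1. **The dimension formula.** Görtz, Haines, Kottwitz and Reuman [GHKR1] reduce it, through Levi subgroups, to superbasic elements of $\mathrm{GL}_n$. Viehmann [V1] settles that case by the combinatorics of extended semi-modules.
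2. **Purity of the Newton stratification.** This is obtained by translating Vasiu's proof [Va] for $F$-crystals. It requires a uniform approximation theorem, proved in the appendix of [HV1].
3. **Rapoport–Zink spaces for local $G$-shtukas.** Their construction uses a finiteness theorem in the building [RZ].

The extensions to non-basic $b$ [HV2] and to mixed characteristic [Ta] also take the dimension formula and purity as inputs. Other proofs and refinements of purity are in [Z2, Y, V2, LV]. I know of no earlier proof of the theorem that avoids the superbasic computation.

### What is new

The theorem is known, and the contribution is its proof. We keep the de Jong–Oort strategy for the lower bound, but use none of the three inputs and no result of [HV1].

* Proposition 1 replaces the first input. It bounds the intersection of $X$ with each Iwahori orbit, uniformly in $G$, $\mu$ and basic $b$. These intersections were studied by Nie [N]. For minuscule $\mu$ the bound can be read off from [N] and from Shimada [S, §3]. The direct argument for all $\mu$ appears to be new.
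* Proposition 6 replaces the second. As in [Va, LV], we extend a Frobenius eigenvector using normality. We work with an exact eigenvector and show that its coefficients are integral. This removes truncation, gluing and the approximation theorem.
* Lemma 9 replaces the third. It applies the Frobenius iteration of [HV1, Proposition 8.1] with a uniform pole bound, which also shows that $X$ is locally of finite type.

## 2. Notation and standard facts

Let $\alpha_i$ be the simple roots. Let $\omega_i$ be the fundamental weights, taken in the rational span of the roots, so that $\sum\omega_i=\rho$. For rational coweights, $\nu''\le\nu'$ means that $\nu'-\nu''$ is a nonnegative rational combination of simple coroots. Let $w_0\in W$ be the longest element, and let $V(\lambda)$ be the Weyl module of highest weight $\lambda$.

Let $Z\subset LG$ be the preimage of the Schubert variety $\mathrm{Gr}_{\preceq\mu}=\bigcup_{\mu'\preceq\mu}Kz^{\mu'}K/K$. A matrix over $R((z))$ has *pole order at most $c$* if its entries lie in $z^{-c}R[[z]]$. Base rings are $k$-algebras, and $\Omega$ denotes an algebraically closed extension of $k$.

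Besides basic commutative algebra, the structure theory of reductive groups and Bruhat–Tits theory [Ti], we use the following facts.

**(S1) Dieudonné–Manin.** A bijective $\sigma^s$-linear operator $\Phi$ on $\Omega((z))^n$ has rational slopes, which are unchanged by extension of $\Omega$. Its fixed vectors form an $\mathbb F_{q^s}((z))$-space whose dimension is the multiplicity of the slope $0$. All slopes are nonnegative if and only if $\Phi$ maps some lattice into itself.

**(S2) Newton points** ([K1], [RR], [GHKR2, §7]). The dominant Newton point $\nu_\gamma$ of $\gamma\in LG(\Omega)$ is invariant under $\sigma$-conjugation. So is the class of $\gamma$ in $\pi_0(LG)=X_*(T)/(\text{coroot lattice})$. The slopes of $\gamma\sigma$ on a representation are the values of its weights on $\nu_\gamma$. If $\gamma\in Z(\Omega)$, then
$$\nu_\gamma\le\mu,\qquad\text{and}\qquad\langle\omega_i,\mu-\nu_\gamma\rangle\in\mathbb Z\ \text{ whenever }\langle\alpha_i,\nu_\gamma\rangle>0.\tag{1}$$
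These are Mazur's inequality and the integrality of break points. Every basic element is $\sigma$-conjugate to an element $z^\eta\dot w$ that normalizes the standard Iwahori subgroup. Here $\eta\in X_*(T)$, and $\dot w\in N_G(T)(\mathbb F_q)$ represents $w\in W$.

**(S3) The affine Grassmannian** ([MV, Theorem 3.2]; see [NP, Zh] for positive characteristic). $\mathrm{Gr}$ is ind-projective, and $LG\to\mathrm{Gr}$ has Zariski-local sections. The variety $\mathrm{Gr}_{\preceq\mu}$ is irreducible of dimension $\langle2\rho,\mu\rangle$. For $\eta\in X_*(T)$,
$$\dim\bigl(\mathrm{Gr}_{\preceq\mu}\cap U(k((z)))z^\eta K/K\bigr)\le\langle\rho,\mu+\eta\rangle.\tag{2}$$
The estimate (2) involves neither $b$ nor Frobenius, and it is also an input of [GHKR1].

For $\nu'\le\mu$ we put
$$f(\nu')=\sum_i\bigl\lceil\langle\omega_i,\mu-\nu'\rangle\bigr\rceil .$$
This integer is nonnegative, and it vanishes only for $\nu'=\mu$.

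## 3. The upper bound

For an alcove $C\subset X_*(T)_{\mathbb R}$ and a root $\alpha$, put $n_\alpha=\lfloor\langle\alpha,x\rangle\rfloor$, where $x\in C$. The Iwahori subgroup $I_C$ is generated by $T(k[[z]])$ and the groups $U_\alpha(z^{-n_\alpha}k[[z]])$. The element $z^\eta\dot w$ conjugates $I_C$ to $I_{wC-\eta}$.

**Proposition 1.** *Suppose that $C$ lies in the dominant chamber and that $b=z^\eta\dot w$ normalizes $I=I_C$. Then*
$$\dim\bigl(X_{\preceq\mu}(b)\cap IK/K\bigr)\le\langle\rho,\mu\rangle-\tfrac12\ell(w).$$

*Proof.* Write $X=X_{\preceq\mu}(b)$, and assume that the intersection is nonempty. Since $C$ is dominant and $wC-\eta=C$,
$$n_\alpha\ge0\ \ (\alpha>0),\qquad n_{-\alpha}=-n_\alpha-1,\qquad n_{w^{-1}\alpha}=n_\alpha+\langle\alpha,\eta\rangle.\tag{3}$$
Factor $I=I^+I^-=I^-I^+$, where $I^+$ is the part in $U$ and $I^-$ is the part in the opposite Borel subgroup. By (3), $I^-\subset K$. Put $Y_\lambda=I^+z^\lambda K/K$. Then $Y_0=IK/K$, and counting affine root subgroups gives
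$$\dim Y_\lambda=\sum_{\alpha>0}\max\bigl(0,\,n_\alpha+\langle\alpha,\lambda\rangle\bigr).$$

Let $\bar I=\bar I^-\bar I^+$ be the quotient of $I$ by a principal congruence subgroup deep enough to fix the points $K$ and $z^\eta K$. The endomorphism $F(i)=b\sigma(i)b^{-1}$ of $\bar I$ has zero differential. Hence the Lang map $\mathcal L(i)=i^{-1}F(i)$ has finite fibres. Put
$$Q=\{j\in\bar I: jz^\eta K\in\mathrm{Gr}_{\preceq\mu}\},\qquad Q^+=Q\cap\bar I^+.$$
Since $i^{-1}b\sigma(i)K=\mathcal L(i)z^\eta K$, the preimage of $X\cap Y_0$ in $\bar I$ is $\mathcal L^{-1}(Q)$. Since $I^-\subset K$ preserves $\mathrm{Gr}_{\preceq\mu}$, we have $Q=\bar I^-Q^+\cong\bar I^-\times Q^+$. Taking preimages under an orbit map preserves codimension, so
$$\begin{aligned}
\operatorname{codim}(X\cap Y_0,Y_0)&=\operatorname{codim}(\mathcal L^{-1}Q,\bar I)\ \ge\ \operatorname{codim}(Q,\bar I)\\
&=\operatorname{codim}(Q^+,\bar I^+)=\operatorname{codim}(\mathrm{Gr}_{\preceq\mu}\cap Y_\eta,Y_\eta).
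\end{aligned}$$
Now apply (2), then (3) and the identity $\frac12t-\max(0,t)=-\frac12|t|$:
$$\begin{aligned}
\dim(X\cap Y_0)&\le\langle\rho,\mu+\eta\rangle+\dim Y_0-\dim Y_\eta\\
&=\langle\rho,\mu\rangle+\tfrac12\sum_{\alpha>0}\bigl(n_\alpha-|n_{w^{-1}\alpha}|\bigr).
\end{aligned}$$
Up to sign, the roots $w^{-1}\alpha$ run through the positive roots, and exactly $\ell(w)$ of them are negative. Since $|n_{-\beta}|=n_\beta+1$ for $\beta>0$, the last sum is $-\ell(w)$. ∎

The next lemma is due to Kottwitz [K2]. We include a proof for completeness.

**Lemma 2.** *Let $b$ be as in the theorem, and of the form $z^\eta\dot w$ with $wC-\eta=C$ for some alcove $C$. Then*
$$\operatorname{def}(b)=\operatorname{rank}(w-1),\qquad f(\nu)=\langle\rho,\mu\rangle+\tfrac12\operatorname{def}(b).$$

*Proof.* All terms are unchanged on passing to the adjoint group, so assume that $G$ is adjoint. Then $\nu=0$, and $x\mapsto wx-\eta$ fixes the barycentre $x_0$ of $C$.

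The building of $J$ has dimension $\operatorname{rk}_{\mathbb F_q((z))}J$. It is the fixed set of $b\sigma$ in the building of $G$ over $\overline{\mathbb F}_q((z))$ [Ti, §2.6]. Its intersection with $C$ is a nonempty open subset of dimension $\dim\ker(w-1)$. This proves the first formula.

Put $\chi_i(x)=\sum_{\lambda\in W\omega_i}e(\langle\lambda,x\rangle)$, where $e(t)=\exp(2\pi\sqrt{-1}\,t)$. The Jacobian of the $\chi_i$ is $W$-anti-invariant with highest exponent $\rho$. It is therefore a nonzero multiple of the Weyl denominator $\prod_{\alpha>0}\sin\pi\langle\alpha,x\rangle$. So the differentials $d\chi_i(x_0)$ form a basis of $X^*(T)_{\mathbb C}$.

Since $X\neq\emptyset$, the difference $\mu-\eta$ lies in the coroot lattice. Hence
$$\chi_i(wx-\eta)=e(\theta_i)\chi_i(x),\qquad\theta_i=\lceil\langle\omega_i,\mu\rangle\rceil-\langle\omega_i,\mu\rangle\in[0,1).$$
Differentiating at $x_0$ shows that the $e(\theta_i)$ are the eigenvalues of $w$. As $w$ is real, the multiset of nonzero $\theta_i$ is stable under $\theta\mapsto1-\theta$. Thus $\sum\theta_i=\frac12\operatorname{rank}(w-1)$, which is the second formula. ∎

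**Corollary 3.** *For $b$ and $\mu$ as in the theorem, every subvariety of $X$ has dimension at most $\delta$.*

*Proof.* By (S2) we may assume that $b=z^\eta\dot w$ normalizes the standard Iwahori subgroup $I_0$. A subvariety meets only finitely many $I_0$-orbits. Each orbit is $I_0yK/K$ with $y=z^\lambda\dot u$, and we can choose $u\in W$ so that $I=y^{-1}I_0y$ belongs to a dominant alcove.

Translation by $y^{-1}$ identifies $X\cap I_0yK/K$ with $X_{\preceq\mu}(y^{-1}by)\cap IK/K$. By Proposition 1, this has dimension at most $\langle\rho,\mu\rangle-\frac12\ell(u^{-1}wu)$. A product of $\ell$ reflections fixes a subspace of codimension at most $\ell$. Therefore $\ell(u^{-1}wu)\ge\operatorname{rank}(w-1)=\operatorname{def}(b)$. ∎

## 4. Frobenius iteration and purity

Let $\Phi=A\sigma^s$ act on $R((z))^n$, where $A\in\mathrm{GL}_n(R((z)))$ has pole order at most $e\ge0$. Write $\Phi^m=A_m\sigma^{sm}$. The next two lemmas are classical; compare [Ka] and [Z1].

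**Lemma 4.** *The slopes of $\Phi$ at a prime $\mathfrak p$ are all nonnegative if and only if every $A_m\bmod\mathfrak p$ has pole order at most $ne$. In particular, this is a closed condition on $\mathfrak p$. If $R$ is reduced and the condition holds at its minimal primes, then every $A_m$ has pole order at most $ne$.*

*Proof.* We may take $R=\Omega$. Put $\Lambda=\Omega[[z]]^n$, $M_j=\sum_{0\le m<j}\Phi^m\Lambda$ and $M=\bigcup_jM_j$. If the poles are bounded, then $M$ is a $\Phi$-stable lattice, so the slopes are nonnegative.

Conversely, if the slopes are nonnegative, then $\Lambda$ lies in a $\Phi$-stable lattice, so $M$ is a lattice. Since $M_{j+1}=\Lambda+\Phi M_j$, the images of the $M_j$ in the $n$-dimensional space $M/zM$ increase strictly until they fill it. Nakayama's lemma gives $M=M_n\subset z^{-ne}\Lambda$. ∎

**Lemma 5.** *Let $(R,\mathfrak m)$ be a complete noetherian local ring, and suppose that the $A_m$ have bounded pole order. If $v\in R((z))^n$ is fixed by $\Phi$ modulo $\mathfrak m$, then $\Phi^mv$ converges coefficientwise to a fixed vector in $R((z))^n$. This is the only fixed vector congruent to $v$ modulo $\mathfrak m$.*

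*Proof.* If a vector has coefficients in $\mathfrak m^j$, then its image under $\Phi$ has coefficients in $\mathfrak m^{qj}$. This gives uniqueness. Applied to $\Phi v-v$, it shows that $\Phi^mv$ is eventually constant modulo each power of $\mathfrak m$. The pole bound ensures that the limit is a Laurent series. ∎

Now let $\gamma\in Z(R)$, and write $\nu_{\mathfrak p}$ for its Newton point at $\mathfrak p$. Given $i$ and $a\in\mathbb Q$, choose integers $N,s\ge1$ with $N\omega_i\in X^*(T)$ and $sNa\in\mathbb Z$. On the dual of $V(N\omega_i)$ consider
$$\Phi_{i,a}=z^{sNa}(\gamma\sigma)^s.$$
Its smallest slope at $\mathfrak p$ is $sN(a-\langle\omega_i,\nu_{\mathfrak p}\rangle)$. By Lemma 4, the condition $\langle\omega_i,\nu_{\mathfrak p}\rangle\le a$ is closed. Thus Newton points can only decrease under specialization, and over a local ring the Newton stratum of the closed point is closed. If $R$ is a domain, $\nu_0$ denotes the generic Newton point.

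**Proposition 6 (purity).** *Let $(R,\mathfrak m)$ be a normal noetherian local domain and let $\gamma\in Z(R)$. If $\nu_{\mathfrak p}=\nu_0$ for every prime $\mathfrak p$ of height one, then $\nu_{\mathfrak m}=\nu_0$.*

*Proof.* Otherwise $\langle\omega_i,\nu_{\mathfrak m}\rangle<a:=\langle\omega_i,\nu_0\rangle$ for some $i$. Put $\Phi=\Phi_{i,a}$. Its slopes at $\mathfrak m$ are positive. At the generic point and at all primes of height one, its smallest slope is $0$, with the same multiplicity $d>0$. By Lemma 4, all $A_m$ have pole order at most some $c\ge0$.

Let $\Omega$ be an algebraic closure of $\operatorname{Frac}R$. By (S1), after scaling by a power of $z$, there is a fixed vector
$$v=v_0+v_1z+\cdots\in\Omega[[z]]^n,\qquad v_0\ne0.$$

*Step 1: the entries of the $v_j$ are integral over $R$.* Let $\mathfrak p$ have height one. By Cohen's structure theorem, $R_{\mathfrak p}$ has a local embedding into $P=\overline{\kappa(\mathfrak p)}[[t]]$. Let $\Omega'$ be an algebraic closure of $\operatorname{Frac}P$. By Lemma 5 and (S1), the fixed vectors in $P((z))^n$ form a space of dimension $d$. So do the fixed vectors in $\Omega'((z))^n$, and hence the two spaces coincide.

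Thus every $R$-embedding $\Omega\to\Omega'$ sends $v$ into $P((z))^n$. If $x$ is an entry of some $v_j$, then all roots of its minimal polynomial over $\operatorname{Frac}R$ lie in $P$. The coefficients of that polynomial therefore lie in $P\cap\operatorname{Frac}R=R_{\mathfrak p}$. This holds for every $\mathfrak p$ of height one, so by normality they lie in $R$.

*Step 2: $v_0=0$.* Let $R^+$ be the integral closure of $R$ in $\Omega$, and let $\mathfrak m^+$ be a prime of $R^+$ above $\mathfrak m$. The reduction of $v$ modulo $\mathfrak m^+$ is a fixed vector. It is zero, because the slopes at $\mathfrak m$ are positive.

Let $R'\subset R^+$ be the $R$-algebra generated by the entries of $v_0,\dots,v_c$. It is a noetherian domain, and these entries lie in the proper ideal $\mathfrak a=\mathfrak m^+\cap R'$. Comparing constant terms in $v=A_m\sigma^{sm}(v)$ shows that the entries of $v_0$ lie in $\mathfrak a^{q^{sm}}$ for every $m$. Krull's intersection theorem gives $v_0=0$, a contradiction. ∎

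**Corollary 7.** *Let $(R,\mathfrak m)$ be a complete noetherian local domain and let $\gamma\in Z(R)$. The Newton stratum of the closed point has dimension at least $\dim R-f(\nu_{\mathfrak m})+f(\nu_0)$.*

*Proof.* We use induction on $\dim R$. The claim is clear if $\nu_{\mathfrak m}=\nu_0$. Otherwise apply Proposition 6 to the normalization of $R$, which is finite over $R$, local and catenary. Contracting a prime of height one, we obtain $\mathfrak p\subset R$ with $\dim R/\mathfrak p=\dim R-1$ and $\nu_{\mathfrak p}\ne\nu_0$. By the induction hypothesis for $R/\mathfrak p$, it suffices to show that $f(\nu_{\mathfrak p})>f(\nu_0)$. This is the easy half of Chai's length formula [C], and we recall the argument.

Write $\xi=\nu_0-\nu_{\mathfrak p}=\sum c_i\alpha_i^\vee$ with $c_i\ge0$. Since $\nu_{\mathfrak p}$ is dominant, a $W$-invariant inner product satisfies $(\xi,\nu_0)=(\xi,\xi)+(\xi,\nu_{\mathfrak p})>0$. So there is an $i$ with $c_i>0$ and $\langle\alpha_i,\nu_0\rangle>0$. By (1), $\langle\omega_i,\mu-\nu_0\rangle$ is an integer. On passing from $\nu_0$ to $\nu_{\mathfrak p}$, the $i$-th term of $f$ therefore increases strictly, and no term decreases. ∎

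## 5. Deformations and the proof of (a)

Fix a finite sum $V=\bigoplus V_j$ of Weyl modules such that $G\to\mathrm{SL}(V)$ is a closed immersion. Such a sum exists (compare Soergel's result [HV1, Proposition 3.14]). Indeed, $G/U$ is quasi-affine, and its ring of functions is the sum of the duals of all Weyl modules. Their common scheme-theoretic kernel thus acts trivially on $G/U$, so it lies in $U\cap\dot w_0U\dot w_0^{-1}=1$. Finitely many Weyl modules then have trivial common kernel, and we add the inverse of their determinant character, which is itself a Weyl module.

Let $\mathrm{Gr}^c\subset\mathrm{Gr}$ be the projective subscheme of cosets with pole order at most $c$ on $V$.

Translating by $g^{-1}$, we may assume that $g=1$, so that $b\in Z(k)$. Let $\mathcal C$ be the category of complete noetherian local $k$-algebras $(R,\mathfrak m)$ with residue field $k$. Write $K^1(R)$ and $LG^1(R)$ for the kernels of reduction modulo $\mathfrak m$.

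By definition [HV1, Definition 3.5], $\gamma\in LG(R)$ is *bounded by $\mu$* if it lies in the connected component of $z^\mu$ and has pole order at most $\langle-w_0\lambda,\mu\rangle$ on each $V(\lambda)$. These conditions define a closed $K$-bi-invariant subscheme $Z'\subset LG$.

For dominant $\mu'$, the exact pole order of $z^{\mu'}$ on $V(\lambda)$ is $\langle-w_0\lambda,\mu'\rangle$. So $Z'$ and $Z$ have the same geometric points, and hence the same points in reduced rings. The quotient $S=K\backslash Z'$ is of finite type, since poles on $V$ are bounded. Inversion identifies $S_{\rm red}$ with $\mathrm{Gr}_{\preceq-w_0\mu}$.

Because $G$ is smooth, a $K$-torsor over an Artinian $R\in\mathcal C$ is trivial, and any trivialization of its closed fibre lifts. The functor of deformations bounded by $\mu$ is therefore
$$\operatorname{Def}(R)=\{\gamma\in Z'(R):\gamma\equiv b\bmod\mathfrak m\}\big/\bigl(\gamma\sim u^{-1}\gamma\sigma(u),\ u\in K^1(R)\bigr).$$
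We use this formula for all $R\in\mathcal C$.

**Lemma 8.** *The functor $\operatorname{Def}$ is represented by $\widehat{\mathcal O}_{S,Kb}$. In particular, $\overline D$ is equidimensional of dimension $\langle2\rho,\mu\rangle$.*

*Proof.* Choose a local section $\tau$ of $Z'\to S$ with $\tau(Kb)=b$. Every lift $\gamma\in Z'(R)$ of $b$ factors uniquely as $p(\gamma)\tau(K\gamma)$ with $p(\gamma)\in K^1(R)$. The element $u^{-1}\gamma\sigma(u)$ lies in the image of $\tau$ if and only if
$$u=p(\gamma\sigma(u)).$$
The right side modulo $\mathfrak m^{qj}$ depends only on $u$ modulo $\mathfrak m^j$. So this equation has exactly one solution in $K^1(R)=\varprojlim K^1(R/\mathfrak m^j)$. Each class in $\operatorname{Def}(R)$ thus has exactly one representative in the image of $\tau$, which proves representability. It follows that $\overline D$ is a completed local ring of the variety $S_{\rm red}$, and (S3) gives its dimension. ∎

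**Lemma 9.** *For reduced $R\in\mathcal C$, the map $h\mapsto h^{-1}b\sigma(h)$ is a bijection*
$$\{h\in LG^1(R):hK\in X(R)\}\longrightarrow\{\gamma\in Z(R):\gamma\equiv b\bmod\mathfrak m,\ \nu_{\mathfrak p}=\nu\text{ for all }\mathfrak p\}.$$
*Every $h$ on the left has pole order at most $c$ on $V$, where $c$ depends only on $V$ and $\mu$.*

*Proof.* The map is well defined, since $\sigma$-conjugation preserves Newton points. Given $\gamma$ on the right, put $E=\bigoplus\operatorname{End}(V_j)$ and consider the operator
$$\Phi(x)=b\,\sigma(x)\,\gamma^{-1}\qquad\text{on }E\otimes R((z)).$$
The preimages of $\gamma$ are exactly the fixed points of $\Phi$ in $LG^1(R)$.

As $\nu$ is central, all weights of $V_j$ take the same value on $\nu$. At every prime, $b\sigma$ and $\gamma\sigma$ therefore have the same single slope on $V_j$, so all slopes of $\Phi$ are $0$. Since $b$ and $\gamma$ lie in $Z$, the pole order of $\Phi$ is bounded in terms of $V$ and $\mu$. By Lemma 4, all its powers have pole order at most some $c=c(V,\mu)$.

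Now $\Phi(1)\equiv1\bmod\mathfrak m$. By Lemma 5, $h=\lim\Phi^m(1)$ is the unique fixed vector congruent to $1$, and it has pole order at most $c$. Each $\Phi^m(1)$ lies in $LG(R)$ and $G$ is closed in $E$, so $h\in LG^1(R)$. ∎

*Proof of (a).* Let $Y\subset X$ be an irreducible closed subvariety and let $yK\in Y(k)$. Translate by $y^{-1}$ and apply Lemma 9 to the reduced ring $\widehat{\mathcal O}_{Y,y}$. This gives $Y\subset y\,\mathrm{Gr}^c$, with $c$ independent of $Y$ and $y$.

Hence every such $Y$ lies in a maximal one. The maximal ones that meet $\mathrm{Gr}^n$ are irreducible components of $X\cap\mathrm{Gr}^{n+c}$, so they are finite in number. Removing all the other maximal ones leaves an open neighbourhood of $X\cap\mathrm{Gr}^n$ in $X$ that is contained in $\mathrm{Gr}^{n+c}$. The reduced ind-scheme $X$ is therefore a scheme locally of finite type.

Now divide both sides of the bijection in Lemma 9 by $K^1(R)$. On the left we obtain the local $k$-homomorphisms $\widehat{\mathcal O}_{X,1}\to R$. On the right, by Lemma 8, we obtain the local $k$-homomorphisms $\mathcal O(\mathcal N_\nu)\to R$. Both rings are reduced objects of $\mathcal C$, so Yoneda's lemma gives the isomorphism. It sends $hK$ to the class of $(K,h^{-1}b\sigma(h)\sigma)$, which is the tautological local $G$-shtuka. In particular, it is canonical. ∎

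## 6. Proof of (b) and (c)

Let $gK\in X(k)$, and let $\nu_0$ be the Newton point at any generic point of the corresponding $\operatorname{Spec}\overline D$. By Lemma 8, the component through that point has dimension $\langle2\rho,\mu\rangle$. We apply, in order, Corollary 3, part (a), Corollary 7 and Lemma 2:
$$\delta\ \ge\ \dim_gX\ =\ \dim\mathcal N_\nu\ \ge\ \langle2\rho,\mu\rangle-f(\nu)+f(\nu_0)\ =\ \delta+f(\nu_0).$$
Thus $f(\nu_0)=0$, so $\nu_0=\mu$. This proves (c). It also gives $\dim_gX=\delta$ at every closed point, so $X$ is equidimensional of dimension $\delta$.

The complement of $X_\mu(b)$ in $X$ is the finite union of the closed subsets $X_{\preceq\mu'}(b)$ with $\mu'\preceq\mu$ and $\mu'\ne\mu$. Since $\langle\rho,\mu'\rangle<\langle\rho,\mu\rangle$, Corollary 3 shows that each has dimension less than $\delta$. So $X_\mu(b)$ is open and dense in $X$, and it too is equidimensional of dimension $\delta$. This proves (b). ∎
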